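\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title[Profiles for heat equations with memory: a short proof]{A short proof of the asymptotic profiles for inhomogeneous heat equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cort\'azar, Quir\'os and Wolanski found the large-time profiles, in every $L^p$ norm, of solutions to $\partial_t^\alpha u+(-\Delta)^\beta u=f$ in $\R^N$, $N>4\beta$. We derive the profiles in all space-time scales from one argument, based on rescaling and dominated convergence. In compact sets and intermediate scales we need slightly weaker hypotheses. In exterior regions the original hypotheses have to be corrected for large $p$, as we show by examples.
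\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{Aim}
Let $\alpha\in(0,1)$, $\beta\in(0,1]$ and $N>4\beta$. This note gives a short proof of the results of Cort\'azar, Quir\'os and Wolanski~\cite{CQW} on the large-time behavior of the solution to
\begin{equation}\label{eq:problem}
\partial_t^\alpha u+(-\Delta)^\beta u=f\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=0,
\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative. As in that paper, the solution is by definition
\begin{equation}\label{eq:duhamel}
u(t)=\int_0^tY(t-s)*f(s)\dd s.
\end{equation}
Here $*$ is convolution in space, and $Y$ is the kernel whose Fourier--Laplace transform, in the variables $(\omega,\zeta)$, is $(\zeta^\alpha+|\omega|^{2\beta})^{-1}$. Equivalently, $Y$ is the Riemann--Liouville derivative of order $1-\alpha$ of the fundamental solution; see~\cite{KSZ}.

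In~\cite{CQW}, compact sets, intermediate scales and exterior regions have separate proofs, each with its own decomposition of the space-time integral. The one for intermediate scales has more than twenty pieces, and four auxiliary functions of time that must be adjusted to one another. We rescale instead, so that the region under study becomes fixed, and cut the time integral at $t/2$. One lemma on convolutions then gives the limits of both halves. We need no estimates for derivatives of $Y$, and no auxiliary Cauchy problem to identify the constants.

\medskip
\noindent\emph{Notation. } We write $u(t)$ for $u(\cdot,t)$, $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $B_\rho$ for the ball $\{|x|<\rho\}$, and $\delta_0$ for the Dirac mass at the origin. Limits are taken as $t\to\infty$ unless otherwise stated.

\subsection{The kernel $Y$. Critical exponent}
For $\mu\in(0,N)$, let
\[
E_\mu(x)=|x|^{\mu-N},\qquad I_\mu[h]=E_\mu*h,\qquad c_\mu=\frac{\Gamma((N-\mu)/2)}{\pi^{N/2}2^\mu\Gamma(\mu/2)}.
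\]
The Fourier transform of $c_\mu E_\mu$ is $|\omega|^{-\mu}$; see~\cite[Chapter V, \S1]{Stein}. Put $\theta=\alpha/(2\beta)$. All we use about $Y$ is that, for some $\Phi\in C([0,\infty))$,
\begin{gather}
\label{eq:Y}
Y(x,t)=t^{-(1+\alpha)}E_{4\beta}(x)\,\Phi(|x|t^{-\theta}),\qquad 0<\Phi(\lambda)\le C(1+\lambda)^{-6\beta},\\
\label{eq:integrals}
\int_0^\infty Y(x,t)\dd t=c_{2\beta}E_{2\beta}(x),\qquad \int_{\R^N}Y(x,t)\dd x=\frac{t^{\alpha-1}}{\Gamma(\alpha)}.
\end{gather}
These properties are essentially known~\cite{CKKW,CQW,KSZ,KimLim}. We prove them in the Appendix, where we also find that
\[
\kappa:=\Phi(0)=\alpha c_{4\beta}/\Gamma(1-\alpha).
\]
By~\eqref{eq:Y} and a change of variables,
\begin{equation}\label{eq:Ynorm}
\|Y(t)\|_r=C_rt^{-\sigma(r)}\quad\text{if }1\le r<\tfrac N{N-4\beta},\qquad\text{where }\sigma(r):=1-\alpha+N\theta\big(1-\tfrac1r\big).
\end{equation}
We have $\sigma(r)<1$ exactly when $r$ is below the critical exponent $p_{\rm c}:=N/(N-2\beta)$.

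\subsection{Assumptions on $f$}
Fix $p\in[1,\infty]$. If $p<p_{\rm c}$ we set $q=1$. Otherwise, $q$ is any exponent in $(1,p]$ with $\frac1q-\frac1p<\frac{2\beta}N$, which is the range allowed in~\cite{CQW}. In both cases,
\begin{equation}\label{eq:r}
1+\frac1p=\frac1q+\frac1r\quad\text{defines an exponent }r\in[1,p_{\rm c}).
\end{equation}
Our standing hypothesis is that, for some $\gamma\in\R$,
\begin{equation}\label{eq:size}
\|f(t)\|_1\le C(1+t)^{-\gamma}\quad\text{for all }t>0.
\end{equation}
Depending on the scale, we add one of the following bounds, for all $t>0$:
\begin{align}
\label{eq:loc}
&\|f(t)\|_{L^q(K)}\le C_K(1+t)^{-\gamma}&&\text{for every compact set }K,\\
\label{eq:tail}
&\|f(t)\|_{L^q(\{|x|>R\})}\le C(1+t)^{-\gamma}R^{-N(1-\frac1q)}&&\text{for all $R$ larger than some }R_0.
\end{align}
\emph{Both follow from~\eqref{eq:size} when $p<p_{\rm c}$.} Some statements require that variables separate asymptotically,
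\begin{equation}\label{eq:sep}
\|(1+t)^\gamma f(t)-g\|_1\to0\quad\text{for some }g\in L^1(\R^N),
\end{equation}
or only the weaker condition that no mass escapes to infinity,
\begin{equation}\label{eq:tight}
(1+t)^\gamma\|f(t)\|_{L^1(\{|x|>R\})}\to0\quad\text{as }\min\{t,R\}\to\infty.
\end{equation}
We put $M_f(t)=\int_{\R^N}f(t)$ and $M_0=\int_{\R^N}g$. If $\gamma>1$, we also put $F=\int_0^\infty f(s)\dd s$ and $M_\infty=\int_{\R^N}F$.

\subsection{Precedents}
Kemppainen, Siljander and Zacher~\cite{KSZ} showed that $u(t)$ behaves like $M_\infty Y(t)$ in $L^p(\R^N)$ when $\gamma>1$ and $p<p_{\rm c}$. Cort\'azar, Quir\'os and Wolanski carried out a scale-by-scale analysis of the homogeneous equation in~\cite{CQWa,CQWb}. For~\eqref{eq:problem} they obtained the rates in~\cite{CQWrates} and the profiles in~\cite{CQW}. All the profiles below appear in~\cite{CQW}, and we know of no other proof of the results of that paper. Our references to it concern the arXiv version. We keep from it the exponents~\eqref{eq:r}, and the observation that recent values of $f$ produce $E_{2\beta}$ while early ones produce $E_{4\beta}$.

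Our tools are classical, and only their combination is new. Cutting a convolution at its midpoint and passing to the limit in each half is the usual way to treat regularly varying densities; see~\cite{BGO}. Rescaling and density arguments are standard for the heat equation; see~\cite{Vazquez}. The subordination formula in the Appendix was used to estimate $Y$, in much greater generality, by Chen, Kim, Kumagai and Wang~\cite{CKKW}. The value of $\kappa$ is the one predicted by the expansion of Mittag-Leffler functions; see~\cite{CC} for $\beta=1$.

\subsection{Main results}
From now on $f$ satisfies~\eqref{eq:size} and $u$ is given by~\eqref{eq:duhamel}.

\medskip
\noindent\textsc{Compact sets. } Here the profile is a combination of Riesz potentials.

\begin{teo}\label{thm:compact}
Assume~\eqref{eq:loc}, and also~\eqref{eq:sep} if $\gamma\le1+\alpha$. Then, for every compact set $K$,
\[
t^{\min\{\gamma,1+\alpha\}}u(t)\to
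\begin{cases}
c_{2\beta}I_{2\beta}[g],&\gamma<1+\alpha,\\
c_{2\beta}I_{2\beta}[g]+\kappa I_{4\beta}[F],&\gamma=1+\alpha,\\
\kappa I_{4\beta}[F],&\gamma>1+\alpha,
\end{cases}
\qquad\text{in }L^p(K).
\]
\end{teo}

\noindent\emph{Remark. } This is~\cite[Theorem 1.1]{CQW}, without the hypothesis, made there for $p\ge p_{\rm c}$, that the convergence in~\eqref{eq:sep} also holds in $L^q_{\rm loc}$.

\medskip
\noindent\textsc{Intermediate scales. } At a distance $R$ from the origin, the two halves of~\eqref{eq:duhamel} will carry the weights
\begin{equation}\label{eq:ab}
a=t^{-\gamma}R^{2\beta},\quad b=t^{-(1+\alpha)}m(t)R^{4\beta},\qquad\text{where }
m(t)=\begin{cases}t^{1-\gamma},&\gamma<1,\\ \log t,&\gamma=1,\\ 1,&\gamma>1.\end{cases}
\end{equation}
Let $R=\varphi(t)$, with $\varphi(t)\to\infty$ and $\varphi(t)=o(t^\theta)$. The scale $\varphi$ is \emph{slow} if $b/a\to0$, \emph{critical} if $b/a$ stays between two positive constants, and \emph{fast} if $b/a\to\infty$. If $\gamma<1$, then $b/a=(\varphi(t)t^{-\theta})^{2\beta}$, and every scale is slow. We put $M_*=M_0$ if $\gamma=1$, and $M_*=M_\infty$ if $\gamma>1$.

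\begin{teo}\label{thm:intermediate}
Assume~\eqref{eq:tail}. Assume also~\eqref{eq:sep}, unless $\gamma>1$ and $\varphi$ is fast. Let
\[
\mathcal L(t)=\begin{cases}
t^{-\gamma}M_0c_{2\beta}E_{2\beta}&\text{if $\varphi$ is slow},\\
t^{-\gamma}M_0c_{2\beta}E_{2\beta}+t^{-(1+\alpha)}m(t)M_*\kappa E_{4\beta}&\text{if $\varphi$ is critical},\\
t^{-(1+\alpha)}m(t)M_*\kappa E_{4\beta}&\text{if $\varphi$ is fast}.
\end{cases}
\]
Then, for $0<\nu<\nu'<\infty$,
\[
\|u(t)-\mathcal L(t)\|_{L^p(\{\nu<|x|/\varphi(t)<\nu'\})}=o\big(\varphi(t)^{-N(1-\frac1p)}\max\{a,b\}\big).
\]
\end{teo}

\noindent\emph{Remark. } The critical scales are those comparable to $t^\theta(\log t)^{-1/(2\beta)}$ if $\gamma=1$, and to $t^{(1+\alpha-\gamma)/(2\beta)}$ if $1<\gamma<1+\alpha$. For $\gamma\ge1+\alpha$ every scale is fast. Thus the three lines of $\mathcal L$ are the cases (S), (C${}_1$)/(C) and (F${}_1$)/(F) of~\cite[Theorem 1.2]{CQW}, with the same rates. We do not use the uniform $L^1$ tail condition imposed there when $\gamma=1$.

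\medskip
\noindent\textsc{Exterior scales. } Far from the origin, $f$ acts as the point source $M_f(t)\delta_0$, whose solution is
\[
w(t)=\int_0^tM_f(s)Y(t-s)\dd s.
\]

\begin{teo}\label{thm:exterior}
Assume~\eqref{eq:tail}, and also~\eqref{eq:tight} if $\gamma\le1$. Then, for every $\nu>0$,
\[
\|u(t)-w(t)\|_{L^p(\{|x|>\nu t^\theta\})}=o\big(t^{-\sigma(p)}m(t)\big).
\]
\end{teo}

For $\gamma\ge1$ the profile can be expressed through the mass $M(t)=\int_{\R^N}u(t)$.

\begin{teo}\label{thm:mass}
Let $\gamma\ge1$. Under the hypotheses of Theorem~\ref{thm:exterior},
\[
\|u(t)-\Gamma(\alpha)t^{1-\alpha}M(t)Y(t)\|_{L^p(\{|x|>\nu t^\theta\})}=o\big(t^{-\sigma(p)}m(t)\big).
\]
If $\gamma>1$, or if $\gamma=1$ and~\eqref{eq:sep} holds, then $\Gamma(\alpha)t^{1-\alpha}M(t)=(M_*+o(1))m(t)$, and the profile may be replaced by $M_*m(t)Y(t)$.
\end{teo}

\noindent\emph{Remarks. } (a) These results correspond to~\cite[Theorems 1.3--1.6]{CQW}. The factor $\Gamma(\alpha)$, absent there, comes from~\eqref{eq:integrals}.

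\noindent(b) For $p<p_{\rm c}$ our hypotheses follow from those of~\cite{CQW}. For $p\ge p_{\rm c}$ the proof in~\cite{CQW} uses, for every $\gamma$, the following stronger form of~\eqref{eq:tail}:
\begin{equation}\label{eq:otail}
\sup_{t>0}\,(1+t)^\gamma\|f(t)\|_{L^q(\{|x|>R\})}=o\big(R^{-N(1-\frac1q)}\big)\quad\text{as }R\to\infty.
\end{equation}
The statement given there for these $p$ lists~\eqref{eq:otail} only for $\gamma\le1$, and omits~\eqref{eq:tight}. In that literal form it is false. At the end of Section~\ref{sec:exterior} we give counterexamples, and prove what remains true under~\eqref{eq:otail} alone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rescaled solutions}\label{sec:rescaled}

This section contains the argument common to all scales. Each region under study has the form $RK$, with $R=R(t)$ and $K$ fixed. The table lists the three cases, together with $\lambda_0=\lim Rt^{-\theta}$ and two auxiliary parameters. We call the first two cases \emph{inner}.
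\[
\begin{array}{l|ccccc}
&R&K&\lambda_0&\rho&\bar p\\ \hline
\text{compact sets}&1&\text{compact}&0&1&\infty\\
\text{intermediate scales}&\varphi(t)&\{\nu<|z|<\nu'\}&0&\nu/2&\infty\\
\text{exterior regions}&t^\theta&\{|z|>\nu\}&1&\nu/2&p
\end{array}
\]
Throughout, $t$ is large and constants do not depend on the time variables.

Let $h^R(z)=R^Nh(Rz)$ and $\delta_0^R=\delta_0$. Then
\begin{equation}\label{eq:scaling}
\|h^R\|_{L^p(K)}=R^{N(1-\frac1p)}\|h\|_{L^p(RK)},\qquad (k*h)^R=k^R*h^R,\qquad E_\mu^R=R^\mu E_\mu.
\end{equation}
We measure sources $h$ and kernels $k$ by
\[
\|h\|_X=\|h\|_1+\|h\|_{L^q(K+B_\rho)},\qquad [k]=\|k\|_{L^r(B_\rho)}+\|k\|_{L^{\bar p}(\R^N\setminus B_\rho)}.
\]
On $K$, convolution with $k\mathbf 1_{B_\rho}$ only involves the values of $h$ in $K+B_\rho$. Moreover, $L^{\bar p}(K)$ embeds in $L^p(K)$. Hence Young's inequality, applied to the two parts of $k$, gives
\begin{equation}\label{eq:young}
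\|k*h\|_{L^p(K)}\le C[k]\,\|h\|_X.
\end{equation}
When $R\to\infty$ we have $K+B_\rho\subset\{|z|>\rho\}$. In those two cases~\eqref{eq:young} extends to sources $h+c\delta_0$, with $\|h+c\delta_0\|_X:=\|h\|_X+|c|$.

Hypothesis~\eqref{eq:size}, together with~\eqref{eq:loc} if $R=1$ and with~\eqref{eq:tail} if $R\to\infty$, yields the same bound in the three cases:
\begin{equation}\label{eq:bound}
\|f(s)^R\|_X\le C(1+s)^{-\gamma}\quad\text{for all }s>0.
\end{equation}
We assume it for the rest of the section.

Let $k_\lambda(z)=E_{4\beta}(z)\Phi(\lambda|z|)$, so that $k_0=\kappa E_{4\beta}$ and $Y(\tau)=\tau^{-(1+\alpha)}k_{\tau^{-\theta}}$.

\begin{lema}\label{lem:kernels}
{\rm(i)} The norms $[k_\lambda]$, $\lambda\ge\lambda_0$, are bounded, and $[k_\lambda-k_{\lambda_0}]\to0$ as $\lambda\downarrow\lambda_0$. Each of these kernels is a limit, in the norm $[\,\cdot\,]$, of functions in $C_{\rm c}(\R^N)$.

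\noindent{\rm(ii)} We have $[Y(\tau)]\le C(\tau^{-\sigma(r)}+\tau^{2\alpha-1})$. In the inner cases, $\int_0^\infty[Y(\tau)]\dd\tau<\infty$.
\end{lema}

\begin{proof}
(i) All these kernels are bounded by $D(z)=CE_{4\beta}(z)(1+\lambda_0|z|)^{-6\beta}$. This function is in $L^r(B_\rho)$, because $r<p_{\rm c}$. It tends to zero at infinity, like $|z|^{-N-2\beta}$ in the exterior case. Thus $[D]<\infty$, and the part of $D$ outside the annulus $A_n=\{1/n\le|z|\le n\}$ has small norm if $n$ is large. On $A_n$ we have $k_\lambda\to k_{\lambda_0}$ uniformly, which gives the convergence. To approximate $k_\lambda$, multiply it by a continuous cutoff equal to $1$ on $A_n$ and supported in $A_{2n}$.

(ii) The bound follows from~\eqref{eq:Ynorm} and from $Y(z,\tau)\le C\tau^{2\alpha-1}|z|^{-N-2\beta}$, a consequence of~\eqref{eq:Y}. It is integrable on $(0,1)$. In the inner cases, (i) also gives $[Y(\tau)]\le C\tau^{-(1+\alpha)}$.
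\end{proof}

The next lemma takes the place of the spatial decompositions in~\cite{CQW}. For $h\in L^1(\R^N)$ we write
\[
\bar h=h\quad\text{if }R=1,\qquad \bar h=\Big(\int_{\R^N}h\Big)\delta_0\quad\text{if }R\to\infty.
\]

\begin{lema}\label{lem:limit}
Let $k$ be a multiple of some $k_\lambda$, $\lambda\ge\lambda_0$, and let $h_t$ be functions with $\|h_t^R\|_X\le C$.

\noindent{\rm(i)} If $R\to\infty$ and $\|h_t\|_{L^1(\{|x|>\ep R\})}\to0$ for every $\ep>0$, then $k*h_t^R-(\int h_t)\,k\to0$ in $L^p(K)$.

\noindent{\rm(ii)} If $h_t\to h$ in $L^1(\R^N)$, then $k*h_t^R\to k*\bar h$ in $L^p(K)$.
\end{lema}

\begin{proof}
When $R\to\infty$, (ii) follows from (i). So we must show that $k*e_t\to0$, where $e_t=h_t^R-(\int h_t)\delta_0$ in case (i), and $e_t=h_t-h$ in case (ii) with $R=1$. In both cases $\|e_t\|_X$ is bounded; in the second one, $\|h\|_X<\infty$ by Fatou's lemma.

If $\psi\in C_{\rm c}(\R^N)$, then $\|\psi*e_t\|_p\to0$. In the second case this holds because $\|e_t\|_1\to0$. In the first one,
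\[
\|\psi*e_t\|_p\le\int_{\R^N}|h_t^R(y)|\,\|\psi(\cdot-y)-\psi\|_p\dd y\le C\sup_{|y|\le\ep}\|\psi(\cdot-y)-\psi\|_p+o(1),
\]
and the supremum tends to zero with $\ep$, also for $p=\infty$. Therefore~\eqref{eq:young} gives
\[
\limsup_{t\to\infty}\|k*e_t\|_{L^p(K)}\le C[k-\psi],
\]
which can be made arbitrarily small by Lemma~\ref{lem:kernels}(i).
\end{proof}

We now split the solution. Let $T=R^{1/\theta}$, so that $T^\alpha=R^{2\beta}$. By~\eqref{eq:Y},
\begin{equation}\label{eq:Yscaled}
Y(s)^R=T^{\alpha-1}Y(s/T)=s^{-(1+\alpha)}R^{4\beta}k_{Rs^{-\theta}}.
\end{equation}
In~\eqref{eq:duhamel} we use the first expression for the times $s>t/2$, setting $t-s=T\tau$, and the second one for the times $s<t/2$. With $a$ and $b$ as in~\eqref{eq:ab}, this gives
\begin{equation}\label{eq:split}
u(t)^R=aV(t)+bW(t),
\end{equation}
where
\begin{align*}
V(t)&=\int_0^{t/(2T)}Y(\tau)*\big(t^\gamma f(t-T\tau)\big)^R\dd\tau,\\
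W(t)&=\frac1{m(t)}\int_0^{t/2}J_{t,s}*f(s)^R\dd s,\qquad J_{t,s}=(1-s/t)^{-(1+\alpha)}k_{R(t-s)^{-\theta}}.
\end{align*}
Note that $\int_0^{t/2}(1+s)^{-\gamma}\dd s\le Cm(t)$. Hence, by~\eqref{eq:bound}, the averages
\[
F_t=\frac1{m(t)}\int_0^{t/2}f(s)\dd s
\]
satisfy $\|F_t^R\|_X\le C$. Moreover, in $L^1(\R^N)$,
\begin{equation}\label{eq:Ft}
F_t\to F\quad\text{if }\gamma>1,\qquad F_t\to g\quad\text{if $\gamma=1$ and~\eqref{eq:sep} holds}.
\end{equation}
The first limit is clear. The second one follows by integrating $f(s)=(1+s)^{-1}(g+o(1))$.

\begin{prop}\label{prop:main}
The following statements hold in $L^p(K)$.

\noindent{\rm(i)} $V(t)$ and $W(t)$ are bounded.

\noindent{\rm(ii)} In the inner cases,~\eqref{eq:sep} implies $V(t)\to c_{2\beta}E_{2\beta}*\bar g$.

\noindent{\rm(iii)} If $\gamma\ge1$, then $W(t)-k_{\lambda_0}*F_t^R\to0$.
\end{prop}

\begin{proof}
(i) In $V$ we have $t/2\le t-T\tau\le t$. By~\eqref{eq:young} and~\eqref{eq:bound}, the norm of the integrand is at most $C[Y(\tau)]$. This is integrable by Lemma~\ref{lem:kernels}(ii); in the exterior case $T=t$, and only $\tau<1/2$ occurs. In $W$ the norms $[J_{t,s}]$ are bounded, by Lemma~\ref{lem:kernels}(i), so the norm of the integrand is at most $C(1+s)^{-\gamma}$.

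(ii) Now $T=o(t)$. Hence $t/(2T)\to\infty$, and $t^\gamma f(t-T\tau)\to g$ in $L^1(\R^N)$ for each fixed $\tau$. By Lemma~\ref{lem:limit}(ii), the integrand of $V$ tends to $Y(\tau)*\bar g$ in $L^p(K)$. Dominated convergence, with the majorant found in (i), and~\eqref{eq:integrals} give
\[
V(t)\to\int_0^\infty Y(\tau)*\bar g\dd\tau=c_{2\beta}E_{2\beta}*\bar g.
\]

(iii) Let $\ep\in(0,1/2)$. Separating the times $s<\ep t$ from the rest, we get from~\eqref{eq:young} and~\eqref{eq:bound}
\begin{align*}
\|W(t)-k_{\lambda_0}*F_t^R\|_{L^p(K)}&\le\frac C{m(t)}\int_0^{t/2}[J_{t,s}-k_{\lambda_0}]\,(1+s)^{-\gamma}\dd s\\
&\le C\sup_{s<\ep t}\,[J_{t,s}-k_{\lambda_0}]+C_\ep\frac{t^{1-\gamma}}{m(t)}.
\end{align*}
Let $t\to\infty$ and then $\ep\to0$. The last term vanishes because $\gamma\ge1$, and the supremum vanishes by Lemma~\ref{lem:kernels}(i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
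\section{Compact sets and intermediate scales}

In the inner cases $k_{\lambda_0}=\kappa E_{4\beta}$. Thus Proposition~\ref{prop:main}(iii), \eqref{eq:Ft} and Lemma~\ref{lem:limit}(ii) give, in $L^p(K)$,
\begin{equation}\label{eq:W}
W(t)\to\begin{cases}\kappa E_{4\beta}*\bar F&\text{if }\gamma>1,\\ \kappa E_{4\beta}*\bar g&\text{if $\gamma=1$ and~\eqref{eq:sep} holds}.\end{cases}
\end{equation}
It only remains to compare the weights in~\eqref{eq:split}.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Here $R=1$, and $b/a=t^{\gamma-1-\alpha}m(t)$ tends to $0$, equals $1$, or tends to $\infty$, according as $\gamma$ is smaller than, equal to, or larger than $1+\alpha$. Since $V$ and $W$ are bounded, $t^{\min\{\gamma,1+\alpha\}}u(t)$ equals $V+o(1)$, $V+W$, or $W+o(1)$, respectively. The limits are given by Proposition~\ref{prop:main}(ii) and~\eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intermediate}]
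Here $R=\varphi(t)\to\infty$. In slow and critical scales, Proposition~\ref{prop:main}(ii) gives $aV=aM_0c_{2\beta}E_{2\beta}+o(a)$, while in fast scales $aV=o(b)$. In critical and fast scales $\gamma\ge1$, and~\eqref{eq:W} gives $bW=bM_*\kappa E_{4\beta}+o(b)$, while in slow scales $bW=o(a)$. Since $E_\mu^R=R^\mu E_\mu$, in every case
\[
\|(u(t)-\mathcal L(t))^R\|_{L^p(K)}=o(\max\{a,b\}).
\]
By~\eqref{eq:scaling}, this is the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exterior regions}\label{sec:exterior}

Now $R=t^\theta$, $T=t$, $a=t^{\alpha-\gamma}$ and $b=t^{\alpha-1}m(t)$. By~\eqref{eq:scaling}, an error $o(t^{-\sigma(p)}m(t))$ in $L^p(RK)$ becomes, after rescaling, an error $o(b)$ in $L^p(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:exterior}]
Let first $\gamma<1$, so that $a=b$. With $h_{t,\tau}=t^\gamma f(t-t\tau)$, formula~\eqref{eq:Yscaled} gives
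\[
(u(t)-w(t))^R=b\int_0^1\Big(Y(\tau)*h_{t,\tau}^R-\Big(\int_{\R^N}h_{t,\tau}\Big)Y(\tau)\Big)\dd\tau.
\]
For fixed $\tau$ the integrand tends to zero in $L^p(K)$, by~\eqref{eq:tight} and Lemma~\ref{lem:limit}(i). By~\eqref{eq:young} and~\eqref{eq:bound}, its norm is at most $C[Y(\tau)]\max\{1,(1-\tau)^{-\gamma}\}$. This is integrable on $(0,1)$ by Lemma~\ref{lem:kernels}(ii), and dominated convergence gives the result.

Let now $\gamma\ge1$, so that $a=o(b)$. We claim that $\|F_t\|_{L^1(\{|x|>\ep R\})}\to0$ for every $\ep>0$. For $\gamma>1$ this follows from~\eqref{eq:Ft}. For $\gamma=1$ it follows from~\eqref{eq:tight}, on letting $t\to\infty$ and then $s_0\to\infty$ in
\[
\|F_t\|_{L^1(\{|x|>\ep R\})}\le C\frac{\log(1+s_0)}{\log t}+C\sup_{s>s_0}\,(1+s)\|f(s)\|_{L^1(\{|x|>\ep R\})}.
\]
Thus Proposition~\ref{prop:main}(i), (iii) and Lemma~\ref{lem:limit}(i) give $u(t)^R=b\,(\int F_t)\,k_1+o(b)$. Since $Y(t)^R=t^{\alpha-1}k_1$, this says that
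\begin{equation}\label{eq:S}
\|(u(t)-S(t)Y(t))^R\|_{L^p(K)}=o(b),\qquad\text{where }S(t)=\int_0^{t/2}M_f(s)\dd s.
\end{equation}
Parts (i) and (iii) of Proposition~\ref{prop:main} use nothing about the source except~\eqref{eq:bound}. Hence they also apply to $M_f(s)\delta_0$, whose average is $(S(t)/m(t))\delta_0$. Therefore~\eqref{eq:S} holds with $w$ in place of $u$, and we conclude by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
In~\eqref{eq:S} we may change $S(t)$ by any quantity that is $o(m(t))$. By~\eqref{eq:integrals} and~\eqref{eq:size}, for $\ep\in(0,1/2)$,
\[
|\Gamma(\alpha)t^{1-\alpha}M(t)-S(t)|=\Big|\int_0^t(1-s/t)^{\alpha-1}M_f(s)\dd s-S(t)\Big|\le C\ep m(t)+C_\ep t^{1-\gamma},
\]
where the two terms account for $s<\ep t$ and $s>\ep t$. So the left-hand side is $o(m(t))$, which proves the first assertion. For the second one,~\eqref{eq:Ft} gives $S(t)/m(t)=\int F_t\to M_*$.
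\end{proof}

\noindent\emph{Remarks. } (a) The splitting also gives the matching between exterior and intermediate profiles in~\cite[Proposition 1.1]{CQW}. Let $\gamma<1$ and assume~\eqref{eq:sep}. Write~\eqref{eq:split} for $w$, with $R=|x|=o(t^\theta)$, and evaluate it at $z=x/R$. Then $W$ is bounded, $b=o(a)$, and $V\to M_0c_{2\beta}$ by~\eqref{eq:integrals} and dominated convergence. Hence $w(x,t)=(M_0+o(1))t^{-\gamma}c_{2\beta}E_{2\beta}(x)$.

\smallskip
\noindent(b) Hypothesis~\eqref{eq:tail} cannot simply be dropped when $\gamma>1$. Take $|x_j|\to\infty$ and
\[
f(x,t)=(1+t)^{-\gamma}\sum_{j\ge1}2^{-j}|x-x_j|^{-4\beta}\mathbf 1_{\{|x-x_j|<1\}}.
\]
Then~\eqref{eq:size} holds. However, $u(t)$ is unbounded near every $x_j$, by~\eqref{eq:Y}, so the conclusion of Theorem~\ref{thm:exterior} fails for $p=\infty$.

\smallskip
\noindent(c) If $\gamma\le1$ and $p\ge p_{\rm c}$, condition~\eqref{eq:otail} is no substitute for~\eqref{eq:tight}. Take
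\[
f(x,t)=(1+t)^{-\gamma}\frac{\mathbf 1_{\{1+t<\log|x|<2+2t\}}}{|x|^N\log|x|}.
\]
Then $M_f(t)=c(1+t)^{-\gamma}$ with $c>0$, and~\eqref{eq:otail} holds because $q>1$. Let $A=\{\nu<|z|<2\nu\}$. Since $\Phi>0$, formula~\eqref{eq:split} for $w$ gives $w(t)^R\ge c'b$ on $A$, with $c'>0$. On the other hand, $\|u(t)^R\|_{L^1(A)}=o(b)$. Indeed, the times $s<(\log t)^2$ contribute at most $Ct^{\alpha-1}m((\log t)^2)=o(b)$. For the remaining ones, $f(s)\le(1+s)^{-\gamma}e^{-N(\log t)^2}$, which decays faster than any power of $t$. As $A$ is bounded, $(u(t)-w(t))^R$ is not $o(b)$ in $L^p(A)$.

\smallskip
\noindent(d) If $\gamma\le1$ and only~\eqref{eq:size} and~\eqref{eq:otail} are assumed, Theorem~\ref{thm:exterior} still holds, provided $M_f(s)$ is replaced by $\int_{|y|<t^\theta}f(y,s)\dd y$ in the definition of $w(t)$. To see this, write $f=f_1+f_2$, with $f_1=f\mathbf 1_{B_R}$. By~\eqref{eq:otail},
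\[
\sup_{s>0}\,(1+s)^\gamma\|f(s)^R\|_{L^q(\{|z|>\ep\})}\to0\quad\text{for every }\ep>0.
\]
H\"older's inequality on $B_1$ then gives $\sup_s(1+s)^\gamma\|f_1(s)\|_{L^1(\{|x|>\ep R\})}\to0$. This is all that the proof above takes from~\eqref{eq:tight}, so it applies to $f_1$; the dependence of $f_1$ on $t$ does not affect any estimate. By Young's inequality and~\eqref{eq:Ynorm}, the contribution of $f_2$ to $\|u(t)^R\|_p$ is at most
\[
o(1)\,t^{\alpha-1}\int_0^t(1-s/t)^{-\sigma(r)}(1+s)^{-\gamma}\dd s=o(b).
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We deduce~\eqref{eq:Y} and~\eqref{eq:integrals} from two classical facts about stable laws.

\smallskip
\noindent(1) The function $P(\cdot,\tau)$ with Fourier transform $e^{-\tau|\omega|^{2\beta}}$ is a positive, continuous, radial probability density, and
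\[
P(x,\tau)=\tau^{-\frac N{2\beta}}P\big(x\tau^{-\frac1{2\beta}},1\big)\le C\tau|x|^{-N-2\beta}.
\]
See~\cite{BG} for $\beta<1$. For $\beta=1$ it is the Gaussian kernel.

\smallskip
\noindent(2) The function $e^{-\zeta^\alpha}$ is the Laplace transform of a bounded continuous probability density $\eta$ on $(0,\infty)$, and $t^{1+\alpha}\eta(t)\to\alpha/\Gamma(1-\alpha)$; see~\cite[XIII.6 and XVII.6]{Feller}.

\smallskip
By (2), the probability density $\eta_\tau(t)=\tau^{-1/\alpha}\eta(t\tau^{-1/\alpha})$ has Laplace transform $e^{-\tau\zeta^\alpha}$, and
\[
\eta_\tau(t)=\tau t^{-(1+\alpha)}\Psi(\tau t^{-\alpha}),
\]
where $\Psi\ge0$ is bounded and continuous on $[0,\infty)$, with $\Psi(0)=\alpha/\Gamma(1-\alpha)$.

\begin{proof}[Proof of~\eqref{eq:Y} and~\eqref{eq:integrals}]
For $y>0$ and $j=1,2$ we have $\int_0^\infty\tau^{j-1}e^{-\tau y}\dd\tau=y^{-j}$. Comparing Fourier and Laplace transforms, and recalling that $4\beta<N$, we obtain
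\begin{gather}
\label{eq:subordination}
Y(x,t)=\int_0^\infty P(x,\tau)\eta_\tau(t)\dd\tau,\\
\label{eq:moments}
\int_0^\infty\tau^{j-1}P(x,\tau)\dd\tau=c_{2j\beta}E_{2j\beta}(x),\qquad\int_0^\infty\tau^{j-1}\eta_\tau(t)\dd\tau=\frac{t^{j\alpha-1}}{\Gamma(j\alpha)}.
\end{gather}
Integrating~\eqref{eq:subordination} in $t$ or in $x$, and using~\eqref{eq:moments} with $j=1$, we get~\eqref{eq:integrals}.

Let $e$ be a unit vector. The substitution $\tau=|x|^{2\beta}v$ puts~\eqref{eq:subordination} in the form~\eqref{eq:Y}, with
\[
\Phi(\lambda)=\int_0^\infty vP(e,v)\Psi(v\lambda^{2\beta})\dd v>0.
\]
By~\eqref{eq:moments} with $j=2$, we have $\int_0^\infty vP(e,v)\dd v=c_{4\beta}$ and $\int_0^\infty v^2\Psi(v)\dd v=1/\Gamma(2\alpha)$. The first identity and dominated convergence show that $\Phi$ is bounded and continuous on $[0,\infty)$, with $\Phi(0)=\alpha c_{4\beta}/\Gamma(1-\alpha)$. The second one, together with $P(e,v)\le Cv$, gives $\Phi(\lambda)\le C\lambda^{-6\beta}$.
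\end{proof}

\end{document}
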